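\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,a4wide}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\cE}{\mathcal{E}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Entropy of eigenfunctions via damped propagators}
\author{Claude}
\date{Autonomous unpublished manuscript}

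\begin{abstract}
We give a short proof of the Anantharaman--Koch--Nonnenmacher lower bound for the entropy of semiclassical measures, on any compact manifold with Anosov geodesic flow. The three-lines theorem reduces the bound to a single norm estimate for a damped propagator, which we prove by a WKB construction and integration by parts. The proof needs no quantum partitions or entropies, no exotic pseudodifferential calculus and no long-time Egorov theorem.
\end{abstract}

\maketitle

\section{Motivations}

Let $M$ be a smooth, compact, connected Riemannian manifold without boundary, of dimension $d\ge2$. We assume that the geodesic flow $(g^t)$ on $\cE=S^*M$ is Anosov, as it is when the sectional curvature is negative. A basic problem of quantum chaos is to decide how far the instability of this flow prevents eigenfunctions from concentrating.

Consider a sequence of eigenfunctions
\[
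-\hbar^2\Delta\psi_\hbar=\psi_\hbar,\qquad \norm{\psi_\hbar}_{L^2(M)}=1,\qquad \hbar\to0,
\]
and let $\Op_\hbar$ be a semiclassical quantization. Along a subsequence,
\begin{equation}\label{e:scm}
\la\Op_\hbar(a)\psi_\hbar,\psi_\hbar\ra\longrightarrow\mu(a)=\int a\,d\mu
\qquad\text{for all }a\in C_c^\infty(T^*M).
\end{equation}
Such a limit $\mu$ is called a \emph{semiclassical measure}. It belongs to the compact convex set $\fM$ of flow-invariant probability measures on $\cE$; see \cite{Zw12}.

By the Quantum Ergodicity theorem \cite{Sh74,Ze87,CdV85}, a density one subsequence of any orthonormal eigenbasis has the normalized Liouville measure $\mu_L$ as its limit. Rudnick and Sarnak \cite{RS94} conjectured that in negative curvature there is no other limit, and Lindenstrauss \cite{Li06} proved this for Hecke eigenfunctions on compact arithmetic surfaces. The analogous statement fails for quantized cat maps, where half of the mass can sit on one periodic orbit \cite{FNdB03}. It is therefore natural to ask which constraints on $\mu$ follow from hyperbolicity alone. We are concerned with a constraint on the entropy; others are surveyed in \cite{No26}.

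\section{Main result}

We write $h_{KS}(\nu)$ for the Kolmogorov--Sinai entropy of $\nu\in\fM$ with respect to $g^1$, and $E^u$, $E^s$ for the unstable and stable bundles. Let $J^u(\rho)$ be the Jacobian of $dg^{-1}:E^u(g^1\rho)\to E^u(\rho)$, and set
\[
\chi(\nu)=-\int_\cE\log J^u\,d\nu=\Big|\int_\cE\log J^u\,d\nu\Big|,\qquad
\lambda_{\max}=\lim_{t\to+\infty}\frac1t\log\sup_{\rho\in\cE}|dg^t_\rho| .
\]
One has $0\le h_{KS}(\nu)\le\chi(\nu)$, with equality on the left for closed geodesics and on the right for $\mu_L$. Anantharaman \cite{An08} showed that semiclassical measures have positive entropy. Anantharaman and Nonnenmacher \cite{AN07} found an explicit bound, which they improved with Koch to the following one.

\begin{thm}[Anantharaman--Koch--Nonnenmacher \cite{AKN09}]\label{t:main}
Every semiclassical measure $\mu$ on $M$ satisfies
\begin{equation}\label{e:main}
h_{KS}(\mu)\ge\Big|\int_\cE\log J^u\,d\mu\Big|-\frac{d-1}{2}\,\lambda_{\max}.
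\end{equation}
In constant curvature $-1$, where $\chi(\mu)=d-1$ and $\lambda_{\max}=1$, this gives $h_{KS}(\mu)\ge\frac{d-1}2$.
\end{thm}

The same authors conjectured that $h_{KS}(\mu)\ge\chi(\mu)/2$, and Rivi\`ere \cite{Ri10} proved this for surfaces. We do not address that conjecture. Our purpose is to give a simpler proof of Theorem~\ref{t:main}.

The proof in \cite{AKN09}, whose scheme is also followed in the lecture notes \cite{An10a,No10}, attaches entropies to $\psi_\hbar$ by means of refined quantum partitions of unity. It then uses four tools:
\begin{enumerate}
\item a weighted entropic uncertainty principle;
\item a second-microlocal calculus, for energy cutoffs of width close to $\hbar$;
\item a hyperbolic dispersive estimate for products of about $|\log\hbar|$ operators;
\item approximate subadditivity of the quantum entropies, which rests on Egorov's theorem up to the Ehrenfest time.
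\end{enumerate}

We work instead with the Legendre transform of the entropy. For each observable $a$ we then have to bound the single number $\mu(a)$. Its quantum counterpart is \emph{exactly} a derivative, with respect to the damping strength, of a matrix element of a damped propagator. This identity holds for all times, so the partitions and (4) are not needed, and (1) is replaced by the three-lines theorem for a scalar function. The energy is localized only once, by a function of the Laplacian, which removes (2). In place of (3) we use one WKB expansion, for a differential operator and with a fixed phase.

All long-time semiclassical estimates are proved below. Besides the basic properties of semiclassical measures, we quote three facts of classical ergodic theory (\S\ref{s:classical}), the local formula for a smoothed spectral projector (\S\ref{s:quantum}), and Klingenberg's theorem on conjugate points (\S\ref{s:segments}).

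\section{Proof of the entropy bound}

In \S\ref{s:classical} we reduce \eqref{e:main} to a comparison between $\mu(a)$ and a classical damped average. In \S\ref{s:quantum} we define the damped propagator and state the main estimate on its norm. The inequality which makes this estimate useful is in \S\ref{s:lines}. The main estimate is proved in \S\ref{s:estimate} and applied to the eigenfunctions in \S\ref{s:apply}.

\subsection{A dual description of the entropy}\label{s:classical}

Define the continuous function $\varphi^u(\rho)=\frac{d}{dt}\big|_{t=0}\log|\det dg^t|_{E^u(\rho)}|$, so that $\chi(\nu)=\nu(\varphi^u)$ for $\nu\in\fM$. Let $d_T(\rho,\rho')=\max_{0\le s\le T}\dist(g^s\rho,g^s\rho')$. We use the following classical facts.

\begin{itemize}
\item \emph{Volume lemma} \cite[\S4]{BR75}. For small $\delta>0$ and all $T\ge0$, the $d_T$-ball of radius $\delta$ about $\rho$ has Liouville measure at most $C_\delta\exp(-\int_0^T\varphi^u(g^s\rho)\,ds)$.
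\item \emph{Variational principle} \cite{BR75,Wa82}. If $\varphi\in C(\cE;\R)$, $\delta>0$, and $\Sigma_T\subset\cE$ is $\delta$-separated for $d_T$, then
\[
\limsup_{T\to\infty}\frac1T\log\sum_{\rho\in\Sigma_T}e^{\int_0^T\varphi(g^s\rho)\,ds}
\le\sup_{\nu\in\fM}\big(h_{KS}(\nu)+\nu(\varphi)\big).
\]
\item The function $h_{KS}$ is affine and upper semicontinuous on $\fM$ \cite{Wa82,Ne89}.
\end{itemize}

Let $\cA$ be the real algebra of functions on $T^*M$ generated by $C^\infty(M;\R)$ and by the functions $(x,\xi)\mapsto\xi(V(x))$, where $V$ is a smooth vector field. By the Stone--Weierstrass theorem, its restriction to $\cE$ is dense in $C(\cE;\R)$. We call $a$ a \emph{damping function} if $a=a_0^2$ with $a_0\in\cA$, and we then put
\[
Z_a(T)=\int_\cE\exp\Big(-2\int_0^Ta(g^s\rho)\,ds\Big)\,d\mu_L(\rho).
\]

\begin{lem}\label{l:dual}
Let $\mu\in\fM$ and $\kappa\in\R$. Assume that every damping function $a$ satisfies
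\begin{equation}\label{e:goal}
-2\mu(a)\le\kappa+\limsup_{T\to\infty}\frac1T\log Z_a(T).
\end{equation}
Then $h_{KS}(\mu)\ge\chi(\mu)-\kappa$.
\end{lem}

\begin{proof}
Put $P(\varphi)=\sup_{\nu\in\fM}\big(h_{KS}(\nu)-\chi(\nu)+\nu(\varphi)\big)$. If $\Sigma_T$ is a maximal $\delta$-separated set, the $d_T$-balls of radius $\delta$ about its points cover $\cE$. Since $a$ is Lipschitz, the volume lemma gives
\[
Z_a(T)\le C_\delta\, e^{C\delta T}\sum_{\rho\in\Sigma_T}e^{-\int_0^T(2a+\varphi^u)(g^s\rho)\,ds}.
\]
Applying the variational principle and letting $\delta\to0$, we see that the upper limit in \eqref{e:goal} is at most $P(-2a)$.

Thus $P(\varphi)-\mu(\varphi)\ge-\kappa$ whenever $\varphi=-2a_0^2$ with $a_0\in\cA$. The left side is continuous in the uniform norm, and does not change when a constant is added to $\varphi$. The inequality therefore holds for all $\varphi\in C(\cE;\R)$. As $h_{KS}-\chi$ is affine and upper semicontinuous, Legendre duality (the Hahn--Banach theorem, as in \cite[Thm.~9.12]{Wa82}) gives
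\[
h_{KS}(\mu)-\chi(\mu)=\inf_\varphi\big(P(\varphi)-\mu(\varphi)\big)\ge-\kappa.\qedhere
\]
\end{proof}

\subsection{From classical to quantum damping}\label{s:quantum}

Fix a damping function $a=a_0^2$ and numbers $\lambda>\lambda_{\max}$, $\eps\in(0,1)$. By time reversal symmetry, $|dg^t|\le Ce^{\lambda|t|}$ on $\cE$ for all $t\in\R$. We set
\begin{equation}\label{e:tau}
\ell=|\log\hbar|,\qquad\tau=\frac{(1-\eps)\,\ell}{2\lambda},\qquad\text{so that}\qquad\hbar\, e^{2\lambda\tau}=\hbar^\eps .
\end{equation}
Powers of $\ell$ will be harmless, so we write
\[
u\lesssim v\qquad\text{if }u\le C\ell^{C}v\text{ for small }\hbar.
\]
Constants may depend on the fixed data and on the integers $j,k,n,N$ below. They never depend on $\hbar$, on the parameter $z$, on the time variables, or on the point considered. Operator norms and operator remainders refer to $L^2(M)$ unless indicated.

\subsubsection{The damped propagator}
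In an expression for $a_0$, replace each factor $\xi(V)$ by $\frac\hbar iV$. This gives a differential operator $B$. The operator $A=B^*B\ge0$ is differential, of some order $m$, and has semiclassical principal symbol $a$. If \eqref{e:scm} holds, then
\begin{equation}\label{e:conv}
\la A\psi_\hbar,\psi_\hbar\ra\longrightarrow\mu(a).
\end{equation}
Indeed, for $\vartheta\in C_c^\infty(\R)$ with $\vartheta(1)=1$, the operator $\vartheta(-\hbar^2\Delta)$ fixes $\psi_\hbar$, and $A\vartheta(-\hbar^2\Delta)=\Op_\hbar(a\,\vartheta(|\xi|^2))+\cO(\hbar)$ \cite[Ch.~14]{Zw12}.

To avoid questions of domains we truncate $A$ at a very high frequency. Let $Q$ be the spectral projector of $\sqrt{-\Delta}$ on $[0,e^{1/\hbar}]$. Writing $A-QAQ=(1-Q)A+QA(1-Q)$, we get, for the ordinary Sobolev norm,
\begin{equation}\label{e:Q}
\norm{A-QAQ}_{H^{m+1}\to L^2}\le Ce^{-1/\hbar}.
\end{equation}
For $z\in\mathbb C$ define
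\[
G_z=\frac{i}{2\hbar}(\hbar^2\Delta+1)-z\,QAQ,\qquad U_z^t=e^{tG_z}.
\]
The operator $G_z$ commutes with the finite rank projector $Q$ and equals $G_0$ on its kernel. Hence $U_z^t$ is entire in $z$ and preserves $C^\infty(M)$. It is unitary for $z=0$. Since $QAQ\ge0$,
\begin{equation}\label{e:contr}
\norm{U_z^t}\le1\qquad\text{for }t\ge0,\ \re z\ge0 .
\end{equation}

\subsubsection{Energy localization}
Choose a small $s_0>0$ and a function $\theta\in C_c^\infty((s_0,2s_0))$ with $\theta\ge0$ and $\int\theta=1$. The operator
\[
K=\int\theta(s)\,e^{is(\hbar^{-1}-\sqrt{-\Delta})}\,ds
\]
satisfies $\norm K\le1$ and $K\psi_\hbar=K^*\psi_\hbar=\psi_\hbar$. Its kernel is given by a standard consequence of the short-time wave parametrix, valid on every compact manifold; see \cite[Lemma~5.1.3]{So93} or \cite[Lemma~2.3]{BGT05}, up to complex conjugation. If $s_0$ is small enough, there are numbers $0<r_0<r_1$, smaller than the injectivity radius, with the following property. For each $N$, the operator $K$ differs by $\cO(\hbar^N)$ from an operator with kernel
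\begin{equation}\label{e:sogge}
\hbar^{-\frac{d-1}2}\,e^{i\dist(x,y)/\hbar}\,\beta_0(x,y),
\end{equation}
where $\beta_0$ is supported in $\{r_0\le\dist(x,y)\le r_1\}$ and is bounded in $C^\infty$ uniformly in $\hbar$.

\begin{thm}[Main estimate]\label{t:estimate}
Uniformly for $\re z=1$ and $|\im z|\le\ell$,
\[
\norm{U_z^{2\tau}\,K\,U_z^{2\tau}}\lesssim\hbar^{-\frac{d-1}2}\,Z_a(4\tau)^{1/2}.
\]
\end{thm}

To absorb remainders we will use the trivial bound
\begin{equation}\label{e:Zlow}
Z_a(4\tau)\ge e^{-8\tau\max_\cE a}\ge\hbar^{4\max_\cE a/\lambda}.
\end{equation}

\subsubsection{Connection with earlier estimates}
Theorem~\ref{t:estimate} plays the role of the dispersive estimate of \cite{An08,AN07}. The prefactor $\hbar^{-(d-1)/2}$, the total time $4\tau\approx2\ell/\lambda_{\max}$ and the idea of propagating spherical waves by the WKB method come from those papers. Long-time expansions on the universal cover go back to B\'erard \cite{Be77}; see also \cite{Schu07}. Bounds of a similar form are known for the damped wave equation. Schenck \cite{Sche10} controls the propagator by a topological pressure, and volume large deviations are used in \cite{An10b,No11}. In \cite{No11} they are combined with a dispersive estimate to bound the norm of the propagator. We do not rely on any of these results.

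\subsection{A three-lines inequality}\label{s:lines}

\begin{lem}\label{l:lines}
Let $f$ be an entire function with $f(0)=1$ and $|f|\le1$ on the strip $0\le\re z\le1$. Then, for any $\ell>0$,
\[
e^{\re f'(0)}\le e\cdot\max\Big(e^{-\ell^2},\ \sup_{|y|\le\ell}|f(1+iy)|\Big).
\]
\end{lem}

\begin{proof}
Call the right side $\Lambda$. The function $F(z)=e^{z^2}f(z)$ is bounded on the strip, with $|F(iy)|\le1$ and $|F(1+iy)|\le\Lambda$ for all real $y$. By Hadamard's three-lines theorem, $\log|F(x)|\le x\log\Lambda$ for $0<x<1$. Divide by $x$ and let $x\to0$.
\end{proof}

\begin{rem}
When $f$ is the Laplace transform of a probability measure, the lemma is a weak form of Jensen's inequality. It remains available when the damping operators at different times do not commute. Differentiating an interpolation inequality at an endpoint is a known device. It gives the entropic uncertainty principle of Maassen and Uffink \cite{MU88}, on which \cite{AN07,AKN09} are based, and the multivariate Golden--Thompson inequalities of Sutter, Berta and Tomamichel \cite{SBT17}, which are closer to our use of it.
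\end{rem}

\subsection{Proof of the main estimate}\label{s:estimate}

We will write the kernel of $U_z^{2\tau}KU_z^{2\tau}$ as a sum over geodesic segments of length about $4\tau$. A unitary evolution shortens these segments to length about $2\tau$ without changing the norm. At that length, integration by parts shows that distinct segments give orthogonal contributions to the Hilbert--Schmidt norm.

\subsubsection{The space of geodesic segments}\label{s:segments}

Let $\pi:\cE\to M$ be the projection. By Klingenberg's theorem (\cite{Kl74}; see also \cite[Ch.~2]{Pa99}), the Anosov property implies that $M$ has no conjugate points and that $d\pi$ is injective on $E^s$ and on $E^u$. In particular, the exponential maps are coverings. Two geodesic segments which are homotopic with fixed endpoints therefore coincide.

Let $\cX=\cE\times(0,\infty)$. A point $p=(\rho,r)$ represents the geodesic segment with midpoint $\rho$ and length $r$, which runs from $\rho_-=g^{-r/2}\rho$ to $\rho_+=g^{r/2}\rho$. Since there are no conjugate points, the endpoint map
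\[
\Pi:\cX\to M\times M,\qquad\Pi(p)=(x,y)=(\pi\rho_+,\pi\rho_-),
\]
is a local diffeomorphism. We use it to lift to $\cX$ the product metric and all differential operators on $M\times M$. The curvature of $\cX$ and its covariant derivatives are then bounded. The first variation formula gives
\begin{equation}\label{e:dr}
dr=(\rho_+,-\rho_-),\qquad|dr|^2=2 .
\end{equation}
The gradient $Y=\nabla r$ moves both endpoints outwards at unit speed, so its flow is
\[
\phi^t(\rho,r)=(\rho,r+2t).
\]
For $0\le t\le2\tau$ define
\[
S_t=\{r_0+2t\le r\le r_1+2t\}=\phi^t(S_0),\qquad
\norm u_{k,t}=\max_{j\le k}\,\sup_{S_t}|\nabla^ju| .
\]
The group $\pi_1(M)$ grows at most exponentially, so there is a fixed $C_0$ such that, for small $\hbar$,
\begin{equation}\label{e:count}
\#\big(\Pi^{-1}(x,y)\cap S_t\big)\le\hbar^{-C_0}\qquad(x,y\in M,\ 0\le t\le2\tau).
\end{equation}

The next lemma says that composing with the shortening flow costs only powers of $\ell$, while composing with the lengthening flow costs a factor $e^{\lambda}$ per derivative and per unit time. We write $t_+=\max(t,0)$.

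\begin{lem}\label{l:geom}
For $s,t\in[0,2\tau]$, every $k$, and every function $u$ smooth near $S_s$,
\begin{align}
\sup_{S_t}|d\phi^{s-t}|&\le Ce^{\lambda(s-t)_+},\label{e:g1}\\
\norm r_{k,t}&\lesssim1,\label{e:g2}\\
\norm{u\circ\phi^{s-t}}_{k,t}&\lesssim e^{k\lambda(s-t)_+}\norm u_{k,s}.\label{e:g3}
\end{align}
\end{lem}

\begin{proof}
We first show that a tangent vector $\zeta=(v,\dot r)$ at $(\rho,r)\in\cX$ satisfies
\begin{equation}\label{e:bowen}
C^{-1}|\zeta|\le|\dot r|+\max_{|\sigma|\le r/2}|dg^\sigma v|\le C|\zeta|,\qquad\text{uniformly for }r\ge r_0 .
\end{equation}
Write $v=v^s+v^u+\alpha X_H$, where $X_H$ generates $(g^t)$. The Jacobi fields $\mathcal J^{s}(\sigma)=d\pi\,dg^\sigma v^{s}$ and $\mathcal J^{u}(\sigma)=d\pi\,dg^\sigma v^{u}$ are normal to the geodesic, because the invariant contact form vanishes on $E^s\oplus E^u$. With $\mathcal J=\mathcal J^s+\mathcal J^u$ we thus have
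\[
|\zeta|^2=|\mathcal J(\tfrac r2)|^2+|\mathcal J(-\tfrac r2)|^2+2\alpha^2+\tfrac12\dot r^2 ,
\]
which gives the left inequality. By Klingenberg's theorem and compactness, $|\mathcal J^{s}(\sigma)|$ and $|\mathcal J^{u}(\sigma)|$ are uniformly comparable to $|dg^\sigma v^{s}|$ and $|dg^\sigma v^{u}|$. So for $r$ larger than some constant $r_2$, hyperbolicity gives $|\mathcal J^s(\frac r2)|\le\frac12|\mathcal J^s(-\frac r2)|$ and $|\mathcal J^u(-\frac r2)|\le\frac12|\mathcal J^u(\frac r2)|$. It follows that
\[
|\mathcal J^s(-\tfrac r2)|+|\mathcal J^u(\tfrac r2)|\le2\big(|\mathcal J(-\tfrac r2)|+|\mathcal J(\tfrac r2)|\big)\le4|\zeta| .
\]
Up to a constant, the left side bounds $|dg^\sigma v^s|+|dg^\sigma v^u|$ for all $|\sigma|\le r/2$. This proves \eqref{e:bowen} for $r\ge r_2$. For $r_0\le r\le r_2$ it holds by compactness.

The differential of $\phi^{s-t}$ leaves $(v,\dot r)$ unchanged, so \eqref{e:bowen} implies \eqref{e:g1}. It also shows that the maps $p\mapsto\rho_\pm$ have bounded differentials on $\{r\ge r_0\}$. By \eqref{e:dr}, $\nabla^2r$ is bounded there, and \eqref{e:g2} holds for $k\le2$.

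For higher derivatives we use the Lie derivative $\cL_Y$. If a time-dependent covariant tensor satisfies $(\partial_t+\cL_Y)\Theta_t=R_t$, then on $S_t$
\begin{equation}\label{e:lie}
\Theta_t=(\phi^{s-t})^*\Theta_s+\int_s^t(\phi^{\sigma-t})^*R_\sigma\,d\sigma .
\end{equation}
Let $k\ge3$. Differentiate $|\nabla r|^2=2$ covariantly $k$ times and reorder the derivatives. The terms containing $\nabla^{k+1}r$ or $\nabla^kr$ add up to twice
\[
(\nabla_Y\nabla^kr)(v_1,\dots,v_k)+\sum_{i=1}^k\nabla^kr(v_1,\dots,\nabla_{v_i}Y,\dots,v_k)
=(\cL_Y\nabla^kr)(v_1,\dots,v_k).
\]
Hence $\cL_Y\nabla^kr$ is a polynomial in $\nabla r,\dots,\nabla^{k-1}r$, the curvature and its derivatives. Apply \eqref{e:lie} with $\Theta_t=\nabla^kr$ and $s=0$. The set $S_0$ is a fixed compact set, the pullbacks are bounded by \eqref{e:g1}, and $t\lesssim1$. So \eqref{e:g2} follows by induction on $k$.

Finally, $u_t=u\circ\phi^{s-t}$ solves $(\partial_t+Y)u_t=0$, so $\Theta_t=\nabla^ku_t$ satisfies \eqref{e:lie} with $R_t=[\cL_Y,\nabla^k]u_t$. The commutator $[\cL_Y,\nabla]$ has order zero, with coefficients formed from $Y$, $\nabla^2Y$ and the curvature. By \eqref{e:g2}, $|R_\sigma|\lesssim\norm{u_\sigma}_{k-1,\sigma}$ on $S_\sigma$. By \eqref{e:g1}, the pullback $(\phi^{\sigma-t})^*$ multiplies the norm of a $k$-tensor by at most $Ce^{k\lambda(\sigma-t)_+}$. Since $(\sigma-t)_++(s-\sigma)_+=(s-t)_+$ for $\sigma$ between $s$ and $t$, induction on $k$ gives \eqref{e:g3}.
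\end{proof}

\subsubsection{Propagation of the kernel}\label{s:wkb}

For $b\in C_c^\infty(\cX)$, let $I(b)$ be the operator on $L^2(M)$ with the smooth kernel
\[
I(b)(x,y)=\sum_{p\in\Pi^{-1}(x,y)}e^{ir(p)/\hbar}\,b(p).
\]
If $b$ is supported in $S_t$ with $0\le t\le2\tau$, then \eqref{e:count} and \eqref{e:g2} give
\begin{equation}\label{e:crude}
\norm{I(b)(\cdot,\cdot)}_{C^k(M\times M)}\lesssim\hbar^{-C_0-k}\norm b_{k,t}.
\end{equation}
As $r_1$ is less than the injectivity radius, we may regard the amplitude $\beta_0$ in \eqref{e:sogge} as a function on $\cX$ supported in $S_0$. Then
\begin{equation}\label{e:K}
K=\hbar^{-\frac{d-1}2}I(\beta_0)+\cO(\hbar^N).
\end{equation}

Let $\widetilde G_z=G_0-zA$ be the generator without truncation, and let $|z|\le1+\ell$. The map $L\mapsto\widetilde G_zL+L\widetilde G_z$ acts on kernels as the differential operator
\[
\frac i{2\hbar}\big(\hbar^2\Delta_{M\times M}+2\big)-z\,(A_x+A_y^{\mathsf T}),
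\]
where $A^{\mathsf T}$ is the transpose. We lift this operator to $\cX$ and conjugate it by $e^{ir/\hbar}$, using \eqref{e:dr}. The first term becomes $-Y-\frac12(\Delta r)+\frac{i\hbar}2\Delta$, where $\Delta$ is now the Laplacian of $\cX$. A factor $\frac\hbar iV_x$ in $A_x$ becomes $\rho_+(V)+\frac\hbar iV_x$. A factor $-\frac\hbar i(V_y+\dv V)$ in $A_y^{\mathsf T}$ becomes $\rho_-(V)-\frac\hbar i(V_y+\dv V)$. Therefore
\begin{equation}\label{e:conj}
\begin{gathered}
\widetilde G_zI(b)+I(b)\widetilde G_z=I\big((-Y-q+\hbar D)b\big),\\
q=\tfrac12\Delta r+z\big(a(\rho_+)+a(\rho_-)\big),
\end{gathered}
\end{equation}
where $D$ is a differential operator of order at most $\max(2,m)$, and $D=\frac i2\Delta$ if $z=0$. By \eqref{e:g2}, all the norms $\norm\cdot_{k,t}$ of $q$ and of the coefficients of $D$ are $\lesssim1$.

We solve the corresponding evolution equation in two cases:
\begin{itemize}
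\item[(F)] forwards with damping: $\re z=1$, $|\im z|\le\ell$, and $(t_0,t_1)=(0,2\tau)$;
\item[(B)] backwards without damping: $z=0$ and $(t_0,t_1)=(2\tau,\tau)$.
\end{itemize}

\begin{prop}\label{p:wkb}
In either case, let $\beta\in C_c^\infty(\cX)$ be supported in $S_{t_0}$, with $\norm\beta_{k,t_0}\lesssim1$ for all $k$. For every $N$ there is $b\in C_c^\infty(\cX)$, supported in $S_{t_1}$, such that
\begin{equation}\label{e:wkb}
U_z^{t_1-t_0}\,I(\beta)\,U_z^{t_1-t_0}=I(b)+\cO(\hbar^N)
\end{equation}
and, for all $k$,
\begin{align*}
&\text{in case {\rm(F)}:}&&\norm b_{k,2\tau}\lesssim1,&&\norm b_{L^2(\cX)}^2\lesssim Z_a(4\tau);\\
&\text{in case {\rm(B)}:}&&\norm b_{k,\tau}\lesssim e^{(d+k)\lambda\tau},&&\norm b_{L^2(\cX)}^2=\norm\beta_{L^2(\cX)}^2+\cO(\hbar^N).
\end{align*}
\end{prop}

\begin{proof}
Let $t$ lie between $t_0$ and $t_1$, and put $\omega_t=e^{\lambda(t_0-t)_+}$. In case (F) we have $\omega_t=1$, and in both cases $\hbar\omega_t^2\le\hbar^\eps$ by \eqref{e:tau}. For $s$ between $t_0$ and $t$, the factor in \eqref{e:g3} equals $(\omega_t/\omega_s)^k$.

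\emph{The amplitude.} Near $S_t$ define
\[
w_t=\exp\Big(-\int_{t_0}^tq\circ\phi^{s-t}\,ds\Big),\qquad\text{so that}\qquad(\partial_t+Y+q)w_t=0 .
\]
Applying \eqref{e:g3} to the exponent gives $|\nabla^k(w_t^{\pm1})|\lesssim\omega_t^k|w_t|^{\pm1}$ on $S_t$. Since $\dv Y=\Delta r$, Liouville's formula gives
\begin{equation}\label{e:w}
|w_t|^2=|\det d\phi^{t_0-t}|\,\exp\Big(-2\re z\int_{t_0}^t\big(a(\rho_+)+a(\rho_-)\big)\circ\phi^{s-t}\,ds\Big).
\end{equation}
The exponential is at most $1$ in both cases and $\dim\cX=2d$, so $|w_t|\le C\omega_t^d$ by \eqref{e:g1}.

Next define smooth functions supported in $S_t$ by
\[
c_{0,t}=\beta\circ\phi^{t_0-t},\qquad
c_{j+1,t}=\int_{t_0}^t\big(w_s^{-1}D(w_sc_{j,s})\big)\circ\phi^{s-t}\,ds .
\]
We claim that $\norm{c_{j,t}}_{k,t}\lesssim\omega_t^{2j+k}$ for all $j,k$. For $j=0$ this is \eqref{e:g3}. If it holds for $j$, then
\[
\norm{w_s^{-1}D(w_sc_{j,s})}_{k,s}\lesssim\omega_s^{2j+2+k},
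\]
because $\omega_s=1$ in case (F) and $D$ has order two in case (B). Another use of \eqref{e:g3} proves the claim for $j+1$.

For a large integer $n$, set $b_t=w_t\sum_{j<n}\hbar^jc_{j,t}$ and $b=b_{t_1}$. Then $b_{t_0}=\beta$ and
\begin{equation}\label{e:b}
|\nabla^kb_t|\lesssim\omega_t^k|w_t|\lesssim\omega_t^{d+k},
\end{equation}
which gives the stated bounds on derivatives. Since $(\partial_t+Y)c_{0,t}=0$ and $(\partial_t+Y)c_{j+1,t}=w_t^{-1}D(w_tc_{j,t})$, a telescoping sum yields
\begin{equation}\label{e:res}
\partial_tb_t=(-Y-q+\hbar D)b_t+e_t,\qquad e_t=-\hbar^nD(w_tc_{n-1,t}).
\end{equation}
The error is supported in $S_t$ and satisfies $|e_t|\lesssim\hbar^n\omega_t^{2n+d}\le\hbar^{n\eps-d}$.

\emph{The remainder.} Put $L_t=I(b_t)$. By \eqref{e:conj} and \eqref{e:res},
\[
\partial_tL_t-G_zL_t-L_tG_z=I(e_t)-z(A-QAQ)L_t-zL_t(A-QAQ).
\]
By \eqref{e:crude}, $I(e_t)=\cO(\hbar^{N+1})$ if $n$ is large enough. By \eqref{e:crude} and \eqref{e:b}, the operators $L_t$ and $L_t^*$ map $L^2$ to $H^{m+1}$ with norm bounded by a fixed power of $\hbar^{-1}$. The last two terms are thus $\cO(\hbar^\infty)$, by \eqref{e:Q}. In both cases $\norm{U_z^{t_1-t}}\le1$, so
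\[
\partial_t\big(U_z^{t_1-t}L_tU_z^{t_1-t}\big)=\cO(\hbar^{N+1}).
\]
Integrating from $t_0$ to $t_1$ proves \eqref{e:wkb}.

\emph{The $L^2$ norms.} In case (F) we have $|b|\lesssim|w_{2\tau}|$. Change variables by $\phi^{2\tau}:S_0\to S_{2\tau}$. The Jacobian cancels the determinant in \eqref{e:w}, and we get
\[
\norm b_{L^2(\cX)}^2\lesssim\int_{S_0}\exp\Big(-2\int_{r/2\le|s|\le r/2+2\tau}a(g^s\rho)\,ds\Big)\,d\mathrm{vol}(\rho,r).
\]
On $S_0$ the inner integral differs from $\int_{-2\tau}^{2\tau}a(g^s\rho)\,ds$ by a bounded amount, and $d\mathrm{vol}\le C\,d\mu_L\,dr$. As $\mu_L$ is invariant, the right side is at most $CZ_a(4\tau)$.

In case (B), the operator $-Y-q+\hbar D=-(Y+\frac12\dv Y)+\frac{i\hbar}2\Delta$ is skew-symmetric on $C_c^\infty(\cX)$. Hence $\partial_t\norm{b_t}_{L^2(\cX)}^2=2\re\la e_t,b_t\ra$. This is $\cO(\hbar^{N+1})$ for large $n$, since $\mathrm{vol}(S_t)\le C\hbar^{-C_0}$ by \eqref{e:count}. Integration in $t$ finishes the proof.
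\end{proof}

\subsubsection{Orthogonality of distinct segments}

\begin{prop}\label{p:orth}
Let $b\in C_c^\infty(\cX)$ be supported in $S_\tau$, with $\norm b_{k,\tau}\lesssim e^{(d+k)\lambda\tau}$ for all $k$. Then the Hilbert--Schmidt norm of $I(b)$ satisfies
\[
\norm{I(b)}_{HS}^2=\norm b_{L^2(\cX)}^2+\cO(\hbar^\infty).
\]
\end{prop}

\begin{proof}
Expand the square of the kernel and integrate over $M\times M$. The diagonal terms give $\norm b^2_{L^2(\cX)}$. The others give
\begin{equation}\label{e:off}
\int_{\cX'}e^{i\Phi/\hbar}\,u\,d\mathrm{vol},\qquad\Phi=r(p)-r(p'),\quad u=b(p)\overline{b(p')},
\end{equation}
where $\cX'=\{(p,p'):\Pi(p)=\Pi(p'),\ p\ne p'\}$ is a manifold locally isometric to $M\times M$. Because $\Pi$ is locally injective, $u$ has compact support in $\cX'$. By \eqref{e:count}, this support has volume at most $C\hbar^{-2C_0}$.

We claim that there is $c>0$ such that
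\begin{equation}\label{e:sep}
|d\Phi|\ge c\,e^{-\lambda\tau}\qquad\text{on the support of }u .
\end{equation}
Let $(p,p')$ be a point of the support, and let $\delta$ be the value of $|d\Phi|$ there. By \eqref{e:dr}, $\delta^2=|\rho_+-\rho'_+|^2+|\rho_--\rho'_-|^2$. Parametrize the two segments by $\gamma(\sigma)=\pi g^{\sigma r}\rho_-$ and $\gamma'(\sigma)=\pi g^{\sigma r'}\rho'_-$, for $\sigma\in[0,1]$. We have $r/2\le\tau+r_1/2$ and $|r-r'|\le r_1$. Following the flow forwards from $\rho_-,\rho'_-$ when $\sigma\le\frac12$, and backwards from $\rho_+,\rho'_+$ when $\sigma\ge\frac12$, we find
\[
\dist\big(\gamma(\sigma),\gamma'(\sigma)\big)\le Ce^{\lambda\tau}\delta+r_1/2,\qquad0\le\sigma\le1 .
\]
If $Ce^{\lambda\tau}\delta\le r_1/2$, this distance stays below the injectivity radius. The segments are then homotopic with fixed endpoints, so $p=p'$, a contradiction. This proves \eqref{e:sep}.

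Let $W=\nabla\Phi/|\nabla\Phi|^2$. By \eqref{e:sep} and \eqref{e:g2}, $|\nabla^kW|\lesssim e^{(k+1)\lambda\tau}$ on the support of $u$, while $|\nabla^ku|\lesssim e^{(2d+k)\lambda\tau}$. An integration by parts in \eqref{e:off} replaces $u$ by $i\hbar\dv(uW)$, and so multiplies the bounds on the amplitude by $\hbar e^{2\lambda\tau}=\hbar^\eps$. After $n$ steps, the modulus of \eqref{e:off} is $\lesssim\hbar^{n\eps-2C_0-d}$, and $n$ is arbitrary.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:estimate}]
Fix a large $N$. Apply case (F) of Proposition~\ref{p:wkb} to the amplitude $\beta_0$ in \eqref{e:K}, and call the result $\beta_1$. Then
\[
\hbar^{\frac{d-1}2}\,U_z^{2\tau}KU_z^{2\tau}=I(\beta_1)+\cO(\hbar^N),\qquad\norm{\beta_1}^2_{L^2(\cX)}\lesssim Z_a(4\tau).
\]
The amplitude $\beta_1$ satisfies the hypothesis of case (B), uniformly in $z$. Let $\beta_2$ be the amplitude which that case produces. By the unitarity of $U_0^{-\tau}$,
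\[
\norm{I(\beta_1)}=\norm{U_0^{-\tau}I(\beta_1)U_0^{-\tau}}\le\norm{I(\beta_2)}_{HS}+\cO(\hbar^N).
\]
By Proposition~\ref{p:orth},
\[
\norm{I(\beta_2)}_{HS}^2=\norm{\beta_2}^2_{L^2(\cX)}+\cO(\hbar^N)=\norm{\beta_1}^2_{L^2(\cX)}+\cO(\hbar^N).
\]
If $N$ is large enough, all remainders are absorbed by \eqref{e:Zlow}.
\end{proof}

\subsection{Applying the estimate to the eigenfunctions}\label{s:apply}

We can now prove Theorem~\ref{t:main}. Let $(\psi_\hbar)$ and $\mu$ satisfy \eqref{e:scm}, and consider the entire function
\[
f(z)=\la U_z^{2\tau}KU_z^{2\tau}\psi_\hbar,\psi_\hbar\ra .
\]
By \eqref{e:contr} and $\norm K\le1$, we have $|f|\le1$ for $\re z\ge0$. Duhamel's formula gives
\[
\partial_zU_z^t\big|_{z=0}=-\int_0^tU_0^{t-s}\,QAQ\,U_0^s\,ds .
\]
The operators $U_0^s$ ($s\in\R$), $Q$, $K$ and $K^*$ all fix $\psi_\hbar$. Hence
\[
f(0)=1,\qquad f'(0)=-4\tau\,\la A\psi_\hbar,\psi_\hbar\ra .
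\]
Apply Lemma~\ref{l:lines} and Theorem~\ref{t:estimate}. The term $e^{-\ell^2}=\cO(\hbar^\infty)$ is negligible by \eqref{e:Zlow}, so
\[
\exp\big(-4\tau\la A\psi_\hbar,\psi_\hbar\ra\big)\lesssim\hbar^{-\frac{d-1}2}\,Z_a(4\tau)^{1/2}.
\]
Take logarithms, divide by $2\tau$ and use \eqref{e:tau}:
\[
-2\la A\psi_\hbar,\psi_\hbar\ra\le\frac{(d-1)\lambda}{2(1-\eps)}+\frac1{4\tau}\log Z_a(4\tau)+\cO\Big(\frac{\log\ell}\ell\Big).
\]
Let $\hbar\to0$, using \eqref{e:conv}, and then let $\eps\to0$ and $\lambda\to\lambda_{\max}$. We obtain \eqref{e:goal} with $\kappa=\frac{d-1}2\lambda_{\max}$, for every damping function $a$. Lemma~\ref{l:dual} now gives \eqref{e:main}.\hfill$\square$

\end{document}
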